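\documentclass[draftcls,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Xbi}{\mathcal{X}_b^i}
\newcommand{\capc}{{\rm C}}
\newcommand{\capCM}{{\rm C}_{\Xcal}}
\newcommand{\capBICM}{{\rm C}_{\Xcal,\gamma}}
\newcommand{\ebnoZ}{\frac{E_{\rm b}}{N_0}_{\rm lim}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Ord}{O}
\DeclareMathOperator{\ord}{o}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Proof of the Wideband Expansion for\\ Bit-Interleaved Coded Modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the second-order expansions, at low signal-to-noise ratio (SNR), of the coded modulation and bit-interleaved coded modulation (BICM) capacities, due to Martinez, Guill\'en i F\`abregas, Caire and Willems. The capacity of an arbitrary constellation is placed between two explicit functions which agree to second order. One is obtained from the maximum-entropy property of the Gaussian density, and the other from Jensen's inequality and the second moment of a likelihood ratio. The bounds hold at every SNR and give a cubic remainder with explicit constants. The BICM coefficients, the limit of $-0.34$~dB for Gray mapping, and the extension to fading each follow in a few lines.
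\end{abstract}

\section{Introduction and Motivation}

Bit-interleaved coded modulation (BICM), introduced by Zehavi \cite{zehavi} and analyzed by Caire {\em et al.} \cite{caire}, combines a binary code with a non-binary constellation. Its efficiency at low rates is described, following Verd\'u \cite{verdu}, by the first two Taylor coefficients of the capacity at zero signal-to-noise ratio (SNR). Martinez {\em et al.} \cite{martinez} found both coefficients for every constellation and mapping, and deduced that Gray-mapped QAM loses at most about $1.25$~dB in the limit of zero rate. The first coefficient was later studied for more general inputs by Agrell and Alvarado \cite{agrell}.

The analytic difficulty lies in the second coefficient of the coded modulation capacity. In \cite{martinez} it is imported from a general theorem of Prelov and Verd\'u \cite[Th.~5]{prelov}. A second route passes through the relation between mutual information and minimum mean-square error (MMSE) \cite{gsv}. It requires that relation, together with an expansion of the MMSE whose justification involves integrability estimates for the derivatives of a ratio of Gaussian mixtures \cite{gwsv}. A third route expands the output density in Hermite polynomials \cite{chen,rioul}. In particular, the coefficient can be read from the asymptotics of relative entropy found by Chen and Niles-Weed \cite[Th.~2.5]{chen}, in a framework of Hermite expansions and $L^p$ estimates. These works prove more than is needed here. What they share is an expansion in the signal amplitude under an integral over the channel output, whose error must then be controlled.

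In this paper, we show that no such expansion is necessary. Two inequalities, valid at every SNR, already agree to second order. Their proof takes about a page and uses only Jensen's inequality, Taylor's theorem for $u\log u$ and $e^u$, and the fact that the Gaussian density maximizes entropy. It involves no derivative of the mutual information, no orthogonal polynomials, no tail estimate, and no exchange of a limit with an integral.

The individual tools are known. Jensen's lower bound on a centered Gaussian mixture is used in \cite{bandeira,wuyang,chen}. The second-moment identity for such mixtures is standard in hypothesis testing \cite{ingster}. Comparisons of relative entropy and $\chi^2$-divergence under bounds on the likelihood ratio are treated in \cite[Sec.~IV]{sason}. Our contribution is the observation that these three combine, with no loss in the leading constant, into a bound that meets the maximum-entropy bound. We have not found the resulting two-sided inequality in the literature. The formulas for the coefficients are those of \cite{martinez}.

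Section~\ref{sec:model} fixes the notation. Section~\ref{sec:wideband} states the inequality and derives from it Theorems 1--3 of \cite{martinez}, under the same numbers. Section~\ref{sec:ext} covers fading and unbounded inputs, and Section~\ref{sec:conclusions} closes the paper. All proofs are written out in the Appendices.

\section{Model and Assumptions}
\label{sec:model}

Let $s\geq 0$ denote the SNR. Until Section~\ref{sec:ext}, the channel is
\begin{equation}\label{eq:channel}
  Y=\sqrt{s}\,X+Z,
\end{equation}
where the complex noise $Z$ is independent of $X$ and has density $\varphi(z)=\pi^{-1}e^{-|z|^2}$. The input has an arbitrary distribution on a bounded set $\Xcal\subset\mathbb{C}$, for instance a finite constellation. The coded modulation (CM) capacity is $\capCM(s)=I(X;Y)$, measured in nats. As in \cite{martinez}, we write
\begin{equation}
  \mu_1(\Xcal)=\E[X],\qquad \mu_2(\Xcal)=\E[|X|^2],\qquad \mu_2'(\Xcal)=\E[X^2].
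\end{equation}
The variance, the pseudo-variance and a combination of the two are denoted by
\begin{equation}\label{eq:vwk}
  v=\mu_2-|\mu_1|^2,\qquad w=\mu_2'-\mu_1^2,\qquad \kappa=\tfrac12\bigl(v^2+|w|^2\bigr),
\end{equation}
with the argument $\Xcal$ omitted when it is clear. Finally, $A=\sup_{x\in\Xcal}|x-\mu_1|^2$ is the peak energy about the mean, so that $v\leq A$.

For BICM, $X$ is uniform on a constellation of $2^m$ points, and a one-to-one mapping $\gamma$ assigns to $X$ a binary label $(B_1,\dotsc,B_m)$. The BICM capacity is
\begin{equation}
  \capBICM(s)=\sum_{i=1}^m I(B_i;Y).
\end{equation}
Let $\Xbi$ be the half of the constellation on which $B_i=b$, taken with the uniform distribution. The following identity is \cite[Prop.~1]{martinez}.

\begin{proposition}\label{prop:chain}
For every constellation and mapping,
\begin{equation}\label{eq:chain}
  \capBICM=\sum_{i=1}^m\frac12\sum_{b=0,1}\bigl(\capCM-\capc_{\Xbi}\bigr).
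\end{equation}
\end{proposition}
\begin{IEEEproof}
This is the chain rule; see Appendix~\ref{app:chain}.
\end{IEEEproof}

\section{Wideband Regime}
\label{sec:wideband}

We seek the coefficients $c_1$ and $c_2$ in
\begin{equation}\label{eq:expansion}
  \capc(s)=c_1s+c_2s^2+\ord(s^2),\qquad s\to0,
\end{equation}
where $\capc$ is either of the two capacities. For $c_1>0$, the ratio of bit energy to noise density, $s\log 2/\capc(s)$, tends to $\ebnoZ=(\log 2)/c_1$. The second coefficient then determines the wideband slope \cite{verdu}.

\subsection{Coded Modulation}

\begin{theorem}\label{thm:cm}
For every input distribution on a bounded set $\Xcal$ and every $s\geq0$,
\begin{equation}\label{eq:sandwich}
  \kappa s^2e^{-2As}\;\leq\; vs-\capCM(s)\;\leq\;\kappa s^2e^{3As}.
\end{equation}
Consequently, $\capCM(s)=c_1s+c_2s^2+\Ord(s^3)$, with
\begin{align}
  c_1&=\mu_2(\Xcal)-|\mu_1(\Xcal)|^2,\label{eq:c1cm}\\
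  c_2&=-\frac12\Bigl(\bigl(\mu_2(\Xcal)-|\mu_1(\Xcal)|^2\bigr)^2+\bigl|\mu_2'(\Xcal)-\mu_1^2(\Xcal)\bigr|^2\Bigr).\label{eq:c2cm}
\end{align}
For zero mean and unit energy, $c_1=1$, $c_2=-\frac12\bigl(1+|\mu_2'(\Xcal)|^2\bigr)$ and $\ebnoZ=\log2$.
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:cm} contains the argument.
\end{IEEEproof}

The formula for $c_1$ goes back to \cite{verdu}, and the value of $c_2$ for proper-complex inputs to \cite{prelov}. The left inequality in \eqref{eq:sandwich} expresses that no input is better than a Gaussian one of equal covariance.

The right inequality is the main point. For a centered input, $vs-\capCM(s)$ is the relative entropy of the output with respect to the noise. The usual bound by the $\chi^2$-divergence is too large by a factor of two at low SNR, and so does not identify $c_2$. However, the likelihood ratio of output to noise is at least $e^{-vs}$ on the whole complex plane. Above this level, the second derivative of $u\log u$ is at most $e^{vs}$, which tends to one, and the factor of two is recovered. Large values of the likelihood ratio need no separate treatment, since they only make this derivative smaller.

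\subsection{Bit-Interleaved Coded Modulation}

Theorem~\ref{thm:cm} places no restriction on the mean or the energy, and therefore applies to every term of \eqref{eq:chain}.

\begin{theorem}\label{thm:bicm}
Let $\Xcal$ have zero mean and unit energy, and let $\gamma$ be any mapping. Then $\capBICM(s)=c_1s+c_2s^2+\Ord(s^3)$, with
\begin{align}
  c_1&=\sum_{i=1}^m\frac12\sum_{b=0,1}|\mu_1(\Xbi)|^2,\label{eq:c1bicm}\\
  c_2&=\sum_{i=1}^m\frac14\sum_{b=0,1}\Bigl(\bigl(\mu_2(\Xbi)-|\mu_1(\Xbi)|^2\bigr)^2
  +\bigl|\mu_2'(\Xbi)-\mu_1^2(\Xbi)\bigr|^2-1-|\mu_2'(\Xcal)|^2\Bigr).\label{eq:c2bicm}
\end{align}
\end{theorem}
\begin{IEEEproof}
The substitution is carried out in Appendix~\ref{app:bicm}.
\end{IEEEproof}

For Gray mapping, only the sign bits contribute to \eqref{eq:c1bicm}.

\begin{theorem}\label{thm:gray}
Let $M\geq2$ be a power of two. With the binary reflected Gray mapping, unit-energy $M$-PAM and $M^2$-QAM both have
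\begin{equation}\label{eq:gray}
  c_1=\frac{3M^2}{4(M^2-1)},\qquad \ebnoZ=\frac{4(M^2-1)}{3M^2}\log2 .
\end{equation}
The latter value increases with $M$ to $\frac43\log2$, or about $-0.3424$~dB.
\end{theorem}
\begin{IEEEproof}
We repeat the symmetry argument of \cite{martinez} in Appendix~\ref{app:gray}.
\end{IEEEproof}

\section{Fading and Unbounded Inputs}
\label{sec:ext}

The proofs of Theorems~\ref{thm:cm}--\ref{thm:gray} do not depend on this section. Its purpose is to show that \eqref{eq:sandwich} also replaces the cited results through which \cite{martinez} reaches more general settings.

Consider first the channel $Y=H\sqrt{s}\,X+Z$, where $H$ is independent of $(X,Z)$ and known to the receiver. All mutual informations are now conditioned on $H$, and we put $\chi=|H|^2$. The next statement is obtained in \cite{martinez} from \cite[Th.~12]{verdu}.

\begin{proposition}\label{prop:fading}
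If $\E[\chi^2]<\infty$, the CM and BICM capacities with fading satisfy \eqref{eq:expansion} with coefficients $\E[\chi]\,c_1$ and $\E[\chi^2]\,c_2$, where $c_1$ and $c_2$ are the values without fading.
\end{proposition}
\begin{IEEEproof}
Appendix~\ref{app:fading} averages \eqref{eq:sandwich} over the fading.
\end{IEEEproof}

Boundedness of the signal set can be replaced by a moment condition.

\begin{proposition}\label{prop:unbounded}
In the channel \eqref{eq:channel}, every input with $\E[|X|^4]<\infty$ satisfies \eqref{eq:expansion} with the coefficients \eqref{eq:c1cm} and \eqref{eq:c2cm}.
\end{proposition}
\begin{IEEEproof}
Appendix~\ref{app:unbounded} reduces this to Theorem~\ref{thm:cm} by truncation.
\end{IEEEproof}

\section{Conclusions}
\label{sec:conclusions}

We have derived the wideband expansions of the CM and BICM capacities from a single two-sided inequality. Its proof rests on the fact that the likelihood ratio of a centered input is uniformly bounded below by a number close to one. Besides shortening the derivation, the inequality bounds the error of the second-order approximation at any given SNR. The trade-off between power and bandwidth in \cite[Th.~4]{martinez} takes $c_1$ and $c_2$ as its data, and we have not revisited it.

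\appendices

\section{Proof of Proposition \ref{prop:chain}}
\label{app:chain}

Since $B_i$ is a function of $X$, the chain rule gives $I(X;Y)=I(B_i;Y)+I(X;Y|B_i)$. Each value $b$ of $B_i$ has probability $\frac12$, and given $B_i=b$ the input is uniform on $\Xbi$. Hence $I(B_i;Y)=\capCM-\frac12\sum_b\capc_{\Xbi}$, and we sum over $i$.

\section{CM Capacity Bounds and Expansion at Low SNR}
\label{app:cm}

Translating or rotating the input changes none of $\capCM$, $v$, $|w|$ and $A$, because the noise is circularly symmetric. We may thus assume that $\E[X]=0$ and $\E[X^2]=|w|$. Write $X=U+jV$, $\lambda_1=\E[U^2]$ and $\lambda_2=\E[V^2]$. The imaginary and real parts of $\E[X^2]=|w|$ give $\E[UV]=0$ and $\lambda_1-\lambda_2=|w|$. Therefore
\begin{equation}\label{eq:lambda}
  \lambda_1+\lambda_2=v,\qquad \lambda_1^2+\lambda_2^2=\kappa .
\end{equation}

\subsection{The Left Inequality}

The differential entropy of $Y$ is at most the sum of those of its real and imaginary parts, and a real variable of variance $\sigma^2$ has differential entropy at most $\frac12\log(2\pi e\sigma^2)$ \cite[Ch.~8]{cover}. The two variances are $\frac12+\lambda_1s$ and $\frac12+\lambda_2s$. Subtracting the noise entropy $\log(\pi e)$, we get
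\begin{equation}\label{eq:maxent}
  \capCM(s)\leq\tfrac12\log(1+2\lambda_1s)+\tfrac12\log(1+2\lambda_2s).
\end{equation}
For $u\geq0$ we have $u-\log(1+u)=\int_0^u\frac{t}{1+t}\,dt\geq\frac12u^2e^{-u}$. Taking $u=2\lambda_ks\leq2As$ for $k=1,2$, and using \eqref{eq:lambda}, gives $vs-\capCM(s)\geq\kappa s^2e^{-2As}$.

\subsection{The Right Inequality}

Define the likelihood ratios
\begin{equation}
  \ell_x(z)=\frac{\varphi(z-\sqrt{s}\,x)}{\varphi(z)}=e^{2\sqrt{s}\re(x^*z)-s|x|^2},
  \qquad L(z)=\E[\ell_X(z)].
\end{equation}
Then $\E[\ell_x(Z)]=1$ for every $x\in\mathbb{C}$, and $Y$ has density $L\varphi$. By definition, $\capCM(s)=\E[\log\ell_X(Y)]-\E[\log L(Y)]$. Both terms are finite, since the logarithms grow at most linearly in $|Y|$. The first term is $\E[s|X|^2+2\sqrt{s}\re(X^*Z)]=vs$, and so
\begin{equation}\label{eq:gap}
  vs-\capCM(s)=\E\bigl[L(Z)\log L(Z)\bigr].
\end{equation}

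As $X$ has zero mean, Jensen's inequality gives, for every $z$,
\begin{equation}
  L(z)\geq \exp\Bigl(\E\bigl[2\sqrt{s}\re(X^*z)-s|X|^2\bigr]\Bigr)=e^{-vs}.
\end{equation}
On the interval $[e^{-vs},\infty)$, which contains both $1$ and $L(z)$, the second derivative $1/u$ of $u\log u$ is at most $e^{vs}$. Taylor's theorem at $u=1$ then yields $L\log L\leq(L-1)+\frac12e^{vs}(L-1)^2$. Since $\E[L(Z)]=1$, \eqref{eq:gap} implies
\begin{equation}\label{eq:chi}
  vs-\capCM(s)\leq\tfrac12e^{vs}\bigl(\E[L(Z)^2]-1\bigr).
\end{equation}

To evaluate the second moment, let $X'=U'+jV'$ be an independent copy of $X$. The identity $\ell_x\ell_{x'}=e^{2s\re(x^*x')}\ell_{x+x'}$, averaged first over $Z$, shows that
\begin{equation}
  \E[L(Z)^2]=\E[e^{T}],\qquad T=2s\re(X^*X')=2s(UU'+VV').
\end{equation}
Here $|T|\leq2As$ and $\E[T]=0$. Moreover, $\E[T^2]=4\kappa s^2$ by \eqref{eq:lambda} and $\E[UV]=0$. From $e^T\leq1+T+\frac12T^2e^{2As}$ we obtain $\E[L(Z)^2]-1\leq2\kappa s^2e^{2As}$. Inserting this in \eqref{eq:chi}, and using $v\leq A$, completes the proof of \eqref{eq:sandwich}.

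Both exponentials in \eqref{eq:sandwich} are $1+\Ord(s)$. Hence $\capCM(s)=vs-\kappa s^2+\Ord(s^3)$, which by \eqref{eq:vwk} is \eqref{eq:c1cm} and \eqref{eq:c2cm}.

\section{Proof of Theorem \ref{thm:bicm}}
\label{app:bicm}

Applying Theorem~\ref{thm:cm} to the finitely many terms of \eqref{eq:chain} gives an expansion with remainder $\Ord(s^3)$ and
\begin{equation}
  c_1=\sum_{i=1}^m\frac12\sum_{b=0,1}\bigl(v(\Xcal)-v(\Xbi)\bigr),\qquad
  c_2=\sum_{i=1}^m\frac12\sum_{b=0,1}\bigl(\kappa(\Xbi)-\kappa(\Xcal)\bigr).
\end{equation}
For each $i$ we have $\frac12\sum_b\mu_2(\Xbi)=1=v(\Xcal)$, so the first sum is \eqref{eq:c1bicm}. The second is \eqref{eq:c2bicm}, by \eqref{eq:vwk} and $\kappa(\Xcal)=\frac12\bigl(1+|\mu_2'(\Xcal)|^2\bigr)$.

\section{Proof of Theorem \ref{thm:gray}}
\label{app:gray}

Unit-energy $M$-PAM consists of the points $\pm d,\pm3d,\dotsc,\pm(M-1)d$, where $d^2=3/(M^2-1)$. In the reflected mapping, the first bit is the sign of $x$, and the labels of $x$ and $-x$ agree in all other positions. Thus $\Xbi$ has zero mean for $i\geq2$, while the two sets with $i=1$ have means $\pm dM/2$. By \eqref{eq:c1bicm}, $c_1=d^2M^2/4$.

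An $M^2$-QAM symbol is $(X_1+jX_2)/\sqrt2$, with independent $M$-PAM components whose labels are concatenated. Conditioning on a bit of one component leaves the mean of the other at zero. There are now two sign bits, each contributing $d^2M^2/8$, so $c_1$ is the same. Finally, $(\log2)/c_1=\frac43(1-M^{-2})\log2$, which increases to $\frac43\log2$.

\section{Proof of Proposition \ref{prop:fading}}
\label{app:fading}

Given $H$, the receiver can remove its phase, which leaves the channel \eqref{eq:channel} at SNR $\chi s$. Let $r(t)=\bigl(vt-\capCM(t)\bigr)/t^2$ for $t>0$, and $r(0)=\kappa$. By \eqref{eq:sandwich}, $r$ is nonnegative, continuous at zero, and at most $\kappa e^{3A}$ on $[0,1]$. It is at most $v$ on $[1,\infty)$, because $\capCM\geq0$. The CM capacity with fading is
\begin{equation}
  \E[\capCM(\chi s)]=v\E[\chi]\,s-\E\bigl[\chi^2r(\chi s)\bigr]s^2,
\end{equation}
and the last expectation tends to $\kappa\E[\chi^2]$ by dominated convergence. The claim for BICM follows by averaging \eqref{eq:chain} over $H$.

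\section{Proof of Proposition \ref{prop:unbounded}}
\label{app:unbounded}

Normalize $X$ as in Appendix~\ref{app:cm}. The bound \eqref{eq:maxent} needs only a finite variance, and gives $I(X;Y)\leq vs-\kappa s^2+\Ord(s^3)$.

For the other direction, fix $\varepsilon>0$ and let $G$ be the indicator of the event $|X|^2\leq\varepsilon/s$. As $s\to0$, for $k=0,1,2$,
\begin{equation}
  \E\bigl[|X|^k(1-G)\bigr]\leq(s/\varepsilon)^{2-k/2}\E\bigl[|X|^4(1-G)\bigr]=\ord(s).
\end{equation}
Hence $q=\Pr\{G=1\}=1-\ord(s)$, and conditioning on $G=1$ changes each of $\mu_1$, $\mu_2$ and $\mu_2'$ by $\ord(s)$. The conditioned input therefore has parameters $v_s=v+\ord(s)$ and $\kappa_s=\kappa+\ord(1)$, and its peak energy about the mean is at most $4\varepsilon/s$. By the chain rule and \eqref{eq:sandwich},
\begin{equation}
  I(X;Y)\geq q\,I(X;Y|G=1)\geq q\bigl(v_ss-\kappa_ss^2e^{12\varepsilon}\bigr)
  =vs-\kappa e^{12\varepsilon}s^2+\ord(s^2).
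\end{equation}
Since $\varepsilon$ is arbitrary, $\bigl(I(X;Y)-vs\bigr)/s^2\to-\kappa$.

\end{document}
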